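\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,yhmath,hyperref}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{rmk}[defn]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wD}{\wideparen{\mathcal{D}}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dd}{\mathrm{d}}
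\newcommand{\be}{\begin{enumerate}[{(}a{)}]}
\newcommand{\ee}{\end{enumerate}}
\let\le=\leqslant \let\ge=\geqslant

\begin{document}
\title{Derived endomorphisms of rigid analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $X$ be a smooth rigid analytic space of pure dimension $d\ge1$ over a non-Archimedean field $K$ with residue field $k$. We compare the sheaf $\wD$ of infinite order differential operators with the sheaf $\E$ of bounded endomorphisms of $\cO$ and with its derived version. For $m\ge1$ we prove that $\wD=\E$ and $\sExt^i(\cO,\cO)=0$ for $0<i<m$ if and only if $d\ge m$ and $|k|\ge\aleph_m$. The case $m=1$ sharpens a theorem of Ardakov and Ben-Bassat. The case $m=d+1$ shows that the derived comparison which they proposed fails for every such $X$ and every $K$. We also prove that $\wD(X)=\E(X)$ over any $K$ when $X$ is partially proper.
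\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
On a complex manifold, every continuous endomorphism of the structure sheaf is a differential operator of infinite order. This is a theorem of Ishimura \cite{Ish}. Prosmans and Schneiders \cite{PS} strengthened it to an isomorphism $\mathcal{D}^\infty\cong R\mathcal{H}om(\cO,\cO)$, and deduced that a perfect complex of $\mathcal{D}^\infty$-modules can be recovered from its solutions.

The rigid analytic counterpart of $\mathcal{D}^\infty$ is the sheaf $\wD$ of Ardakov and Wadsley \cite{AW}. It maps to the sheaf $\E$ of bounded endomorphisms of $\cO$. For a ground field $K$ of characteristic zero, Ardakov and Ben-Bassat \cite[Theorem 3.8]{AB} showed that this map is an isomorphism on all smooth spaces precisely when $K$ is algebraically closed with uncountable residue field $k$. In \cite[\S5]{AB} they raised two problems: to find a statement valid over other fields, and to prove that the higher Ext sheaves of $\cO$ with itself vanish. Wiersig \cite{Wie} has since proved an analogue of the theorem of Prosmans and Schneiders over discretely valued $p$-adic fields, with a period sheaf on the pro-\'etale site in place of $\cO$. We know of no earlier result on the higher Ext sheaves of $\cO$ itself.

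Our main result (Theorem \ref{Main}) finds the exact degree in which the derived comparison breaks down, for each individual space and over a field of any characteristic. Let $X$ be smooth of pure dimension $d\ge1$. Write $|k|=\aleph_n$, with $n=0$ if $k$ is finite and $n=\infty$ if $|k|\ge\aleph_\omega$. Then the first non-zero cohomology sheaf of the cone of
\[\wD_X\longrightarrow R\mathcal{H}om(\cO_X,\cO_X)\]
lies in degree $\min(d,n)$. In degree zero this says that $\wD_X=\E_X$ if and only if $k$ is uncountable, so algebraic closedness is needed in \cite{AB} only because of spaces of dimension zero. It also shows that the displayed map is never a quasi-isomorphism. Between these extremes the answer can depend on set theory: on a surface over the field of Hahn series $\mathbb{C}((\mathbb{Q}))$, the sheaf $\sExt^1(\cO,\cO)$ vanishes if and only if the continuum hypothesis fails.

Our second result (Theorem \ref{Shilov}) covers fields such as $\mathbb{Q}_p$ and $\mathbb{C}_p$. Over any $K$, a bounded endomorphism of the structure sheaf of a smooth affinoid is a differential operator away from the Shilov boundary. Hence $\wD(X)=\E(X)$ for partially proper $X$.

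We take two ideas from \cite{AB}: evaluation at a point where many functions attain their norms, and the construction of endomorphisms from series whose $j$th coefficient vanishes to order $j^2$. The role of $\aleph_n$ was suggested by the work of Gruson \cite{Gru} on extensions of a field of rational functions by a polynomial ring, and by his conjecture recorded in \cite{Nak}. Our transfinite inductions are modelled on those of Goblot \cite{Gob} and Mitchell \cite{Mit} for derived inverse limits.

\section{Background}
\subsection{Banach spaces and affinoid algebras}
Throughout, $K$ is a field of arbitrary characteristic, complete for a non-trivial non-Archimedean absolute value, with valuation ring $K^\circ$ and residue field $k$. We fix $\pi\in K$ with $0<|\pi|<1$. Unless stated otherwise, smooth spaces have pure dimension $d\ge1$. We write $\DD^d$ for the closed unit polydisc and $\Hom$ for bounded $K$-linear maps, and we give reduced affinoid algebras the supremum norm. A family $(a_\alpha)_{\alpha\in\mathbb{N}^r}$ in a seminormed space is \emph{rapidly decreasing} if $|a_\alpha|^{1/|\alpha|}\to0$.

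We use the following standard facts.
\begin{enumerate}[(F1)]
\item An infinite-dimensional Banach space of countable type is isomorphic to $c_0(\mathbb{N})$. In particular, bounded surjections from Banach spaces onto Banach spaces of countable type split \cite[\S10]{NFA}.
\item Over a complete discretely valued field, every closed subspace of a Banach space is complemented \cite[\S10]{NFA}.
\item A tower of Banach spaces whose transition maps have dense image has $\varprojlim^1=0$. The limit of a tower of acyclic complexes is acyclic if $\varprojlim^1$ vanishes in each degree.
\item Call $(f_1,\dots,f_d)$ a \emph{Noether system} on a non-empty smooth affinoid $V$ if it defines a finite morphism $V\to\DD^d$. Noether systems exist. They form an open subset of $\cO(V)^d$, because a morphism of affinoids is finite if and only if its reduction is \cite[6.3.5/1]{BGR}. Each makes $\cO(V)$ a finite projective $\cO(\DD^d)$-module, since both rings are regular of pure dimension $d$.
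\end{enumerate}
We call a subset of $K^\circ$ \emph{independent} if the residues of its elements are distinct and algebraically independent over the prime field. If $k$ is uncountable, there is an independent set of cardinality $|k|$.

\subsection{Extensions of sheaves of Banach spaces}
Following \cite{Sch} and \cite{Bode}, we view sheaves of Banach spaces as sheaves with values in the left heart of the category of ind-Banach spaces, or equivalently of complete bornological spaces. We use only the following properties of this category. It is Grothendieck abelian, it contains the Banach spaces as a full subcategory, exact sequences of Banach spaces remain exact in it, and Banach spaces of countable type are projective in it.

We write $\Ext^i_X$ for the Ext groups in the category of such sheaves on $X$, and $\sExt^i(\cO_X,\cO_X)$ for the sheaf of vector spaces associated with $U\mapsto\Ext^i_U(\cO,\cO)$. For $i=0$ this is the sheaf $\E_X$ of \cite{AB}. Its sections over $U$ are the compatible families of bounded endomorphisms of $\cO(V)$, for $V\subset U$ affinoid.

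Let $X$ be affinoid and let $\N$ be a presheaf of Banach spaces on $X$. Put
\[C^p(X,\N)=\prod_{U_0\supset\dots\supset U_p}\Hom(\cO(U_0),\N(U_p)),\]
where the product is over weakly decreasing chains of rational subdomains. The differential is
\[(\dd\omega)(U_0,\dots,U_{p+1})=\sum_i(-1)^i\omega(U_0,\dots,\widehat{U_i},\dots,U_{p+1}).\]
Here and below, we omit restriction maps from the notation.

\begin{lem}\label{Bar}
If $\N$ is coherent, then $\Ext^i_X(\cO,\N)=H^i(C(X,\N))$.
\end{lem}
\begin{proof}
By the Gerritzen--Grauert theorem we may work on the site of rational subdomains. For a Banach space $E$, let $E_V$ be the presheaf with value $E$ on subdomains of $V$ and zero elsewhere. The complex with terms $\bigoplus_{U_0\supset\dots\supset U_p}\cO(U_0)_{U_p}$ resolves $\cO$, because its sections over $W$ are contracted by appending $W$ to a chain. It remains a resolution after sheafification. If $E$ has countable type, then the $i$th Ext group from the sheafification of $E_V$ to $\N$ is $\Hom(E,H^i(V,\N))$. This vanishes for $i>0$ by Tate's acyclicity theorem, so the resolution computes $\Ext_X(\cO,\N)$.
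\end{proof}

\subsection{Infinite order differential operators}\label{Dcap}
Let $V$ be an affinoid subdomain of a smooth affinoid $U$. We put
\[M(U,V)=\Hom(\cO(U),\cO(V)).\]
This is a Banach $\cO(V\times U)$-module, with $((b\otimes a)\psi)(f)=b\,\psi(af)$. For $f\in\cO(U)$ let $\delta(f)=1\otimes f-f\otimes1$. Since $\delta(f)=\delta(f-c)$ for $c\in K$, we have
\begin{equation}\label{small}
\|\delta(f)\psi\|\le|f-c|_U\,\|\psi\|.
\end{equation}

Suppose that $x_1,\dots,x_d\in\cO(U)$ are \'etale coordinates on $V$. Extend them to a tuple $x_1,\dots,x_r$ generating a dense subalgebra of $\cO(U)$, and put $\delta_i=\delta(x_i)$. We call the tuple \emph{adapted} to $(U,V)$ if, for all large $e$, the tube
\[\Delta_e=\{|\delta_1|,\dots,|\delta_r|\le|\pi|^e\}\subset V\times U\]
lies in $V\times V$ and $\cO(\Delta_e)$ is the Tate algebra over $\cO(V)$ in the variables $\delta_1/\pi^e,\dots,\delta_d/\pi^e$.

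This can always be arranged by rescaling $x_{d+1},\dots,x_r$. Indeed, by the tubular neighbourhood theorem (compare \cite[Theorem 1.18]{Kie}) the diagonal has a neighbourhood in $V\times V$ which is a relative polydisc over $V$ with coordinates $\delta_1,\dots,\delta_d$. After rescaling, $|\delta_i|\le\max_{j\le d}|\delta_j|$ on this neighbourhood. It contains $\Delta_e$ for large $e$, because an admissible open subset of an affinoid which contains the zero locus of finitely many functions contains a tube around it \cite[Lemma 2.3]{Kis}. For the same reason, the tube condition passes to $(U',V')$ whenever $V'\subset V$ and $V'\subset U'\subset U$, and we call the tuple adapted to these pairs too.

The expansion $1\otimes f=\sum_{\alpha\in\mathbb{N}^d}\partial^{[\alpha]}(f)\delta^\alpha$ on $\Delta_e$ defines the divided derivatives on $\cO(V)$. They satisfy $\|\partial^{[\alpha]}\|\le|\pi|^{-e|\alpha|}$. We set
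\[\wD(V)=\Big\{\sum_{\alpha\in\mathbb{N}^d}a_\alpha\partial^{[\alpha]}:(a_\alpha)\text{ is rapidly decreasing in }\cO(V)\Big\}.\]
Such a series $D$ converges as an operator on each affinoid subdomain of $V$, and $a_\alpha=(\delta^\alpha D)(1)$. In characteristic zero $\partial^{[\alpha]}=\partial^\alpha/\alpha!$ and $1/|\alpha!|$ grows at most exponentially, so this is the algebra of \cite{AW}, by \cite[Lemma 3.4]{AB}. In characteristic $p$ we take it as the definition.

By (F1), the augmented \v{C}ech complex of $\cO$ for a finite affinoid covering of $V$ is split exact. It therefore stays exact on passing to rapidly decreasing families. So $\wD$ is a sheaf on $V$, and $H^i(V,\wD)=0$ for $i>0$.

\section{Infinite order differential operators as derived endomorphisms}
We first describe $\wD$ as local cohomology along the diagonal. This idea goes back to Sato; see \cite{Soor} for a related rigid analytic computation.

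Let $R$ be a commutative $K$-algebra. By a \emph{topological $R$-module} we mean a complete Hausdorff locally convex space $Y$ with an action of $R$, whose topology is defined by seminorms for which every element of $R$ is a bounded operator. Let $Y\{t\}$ be the space of series $\sum y_jt^j$ whose coefficients decrease rapidly for each of these seminorms $q$. It is a topological $R$-module for the seminorms $\sup_jq(y_j)\varrho^j$, $\varrho\ge1$. The functor $Y\mapsto Y\{t\}$ commutes with products. We write $z$ for the shift $\sum y_jt^j\mapsto\sum y_{j+1}t^j$, and $\Fib$ for $\Cone[-1]$.

\begin{defn}
For $F\in R$ and a complex $Y$ of topological $R$-modules, put
\begin{align*}
\Gamma_FY&=\Fib(z-F:Y\{t\}\to Y\{t\}),\\
L_FY&=\Cone(1-tF:Y\{t\}\to Y\{t\}).
\end{align*}
\end{defn}

Because $(1-tF)y=y_0+t(z-F)y$, the complex $L_FY$ is the cone of the map $\Gamma_FY\to Y$ given by $y\mapsto y_0$. One should think of $\Gamma_F$ as sections supported on $F=0$, and of $L_F$ as sections over $F\ne0$. These functors commute with each other, with products and with cones, and they preserve homotopy equivalences. Homotopies between complexes of topological $R$-modules are understood to be continuous and $R$-linear. Given an adapted tuple, we put
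\[\Gamma_\Delta=\Gamma_{\delta_1}\cdots\Gamma_{\delta_r},\qquad L_\Delta Y=\Cone(\Gamma_\Delta Y\to Y).\]

\begin{prop}\label{LocCoh}
For a tuple adapted to $(U,V)$, the cohomology of $\Gamma_\Delta M(U,V)$ is $\wD(V)$, placed in degree zero. In particular, $\psi\in M(U,V)$ is induced by an element of $\wD(V)$ if and only if $(\delta_i^j\psi)_{j\ge0}$ is rapidly decreasing for $i=1,\dots,r$.
\end{prop}
\begin{proof}
Put $B=\cO(V)$ and $S_e=\cO(V\times U)\langle z_1/\pi^e,\dots,z_r/\pi^e\rangle$. The functions $z_i-\delta_i$ have independent differentials, so their Koszul complex on $S_e$ resolves $\cO(\Delta_e)$. For large $e$, all the terms and $\cO(\Delta_e)$ are isomorphic to $c_0(\mathbb{N},B)$ as Banach $B$-modules. Hence the resolution splits, and it stays exact under $\Hom_B(-,B)$.

Now $\Hom_B(S_e,B)$ is the space of families $(\psi_\alpha)_{\alpha\in\mathbb{N}^r}$ in $M(U,V)$ with $\psi_\alpha/\pi^{e|\alpha|}$ bounded, and $z_i$ acts on it by the $i$th shift. Likewise $\Hom_B(\cO(\Delta_e),B)$ is the space of families $(a_\alpha)_{\alpha\in\mathbb{N}^d}$ in $B$ with $a_\alpha/\pi^{e|\alpha|}$ bounded. Replacing ``bounded'' by ``tending to zero'' gives pro-isomorphic towers with dense transition maps. By (F3), the limit over $e$ exhibits $\Gamma_\Delta M(U,V)$ as a resolution of $\wD(V)$. The resulting map $\wD(V)\to M(U,V)$ sends $(a_\alpha)$ to $\sum a_\alpha\partial^{[\alpha]}$.

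The cocycles of degree zero are the rapidly decreasing families of the form $(\delta^\alpha\psi)_{\alpha\in\mathbb{N}^r}$. The last assertion follows, since each $\alpha$ has an entry $\alpha_i\ge|\alpha|/r$ and the $\delta_i$ are bounded operators.
\end{proof}

Up to a non-zero scalar, any $f\in\cO(V)$ can be included in a tuple adapted to $(V,V)$. So $\wD(V)$ consists of those $\psi\in\End\cO(V)$ for which $(\delta(f)^j\psi)_j$ decreases rapidly for all $f$. This description is free of coordinates, and defines a subalgebra by the Leibniz rule. Thus in any characteristic, and for any smooth $X$, we obtain a sheaf of algebras $\wD_X$ and an injective homomorphism
\[\rho_X:\wD_X\to\E_X.\]

We can now state the main theorem. Its two implications are Propositions \ref{btoa} and \ref{atob}.

\begin{thm}\label{Main}
Let $X$ be a non-empty smooth rigid $K$-analytic space of pure dimension $d\ge1$, and let $m\ge1$ be an integer. The following are equivalent:
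\be
\item $\rho_X$ is an isomorphism, and $\sExt^i(\cO_X,\cO_X)=0$ for $0<i<m$;
\item $d\ge m$ and $|k|\ge\aleph_m$.
\ee
\end{thm}

\begin{rmk}
\be
\item For $m=1$ the theorem says that $\rho_X$ is an isomorphism if and only if $k$ is uncountable. A connected smooth space of dimension zero is $\Sp L$ with $L/K$ finite separable, and there $\rho$ is the inclusion $L\to\End_KL$. These two statements together recover \cite[Theorem 3.8]{AB}.
\item Condition (a) always fails for $m=d+1$. If $|k|\ge\aleph_d$, then $\sExt^d(\cO_X,\cO_X)$ is the first non-zero higher Ext sheaf.
\item If $d\ge2$ and $k=\mathbb{C}$, then $\sExt^1(\cO_X,\cO_X)=0$ if and only if $2^{\aleph_0}>\aleph_1$.
\ee
\end{rmk}

The next theorem places no condition on $k$. It is proved in \S\ref{ShilovSec}.

\begin{thm}\label{Shilov}
Let $X$ be smooth of pure dimension $d\ge1$.
\be
\item Suppose that $X$ is affinoid. Let $V$ be an affinoid subdomain whose Berkovich space is disjoint from the Shilov boundary of $X$. Then $\varphi|_V\in\wD(V)$ for every $\varphi\in\E(X)$.
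\item If $X$ is partially proper, then $\wD(X)\to\E(X)$ is bijective.
\ee
\end{thm}

Part (b) applies to proper spaces, to open polydiscs, and to analytifications of smooth algebraic varieties. The condition on $V$ in (a) cannot be dropped, by Corollary \ref{Countable}.

\section{Proof of Theorem \ref{Main}}
\subsection{Four general lemmas}
For a complex $Y$, we write $Y\ge m$ if $H^i(Y)=0$ for all $i<m$. This property is stable under products, extensions and fibres.

\begin{lem}\label{Generic}
Let $E$ be a Banach space over a complete valued field $K'$, and let $\Lambda\subset K'^\circ$ consist of elements with distinct residues. If $w\in E\langle x\rangle$, then $|w(c)|=|w|$ for all but finitely many $c\in\Lambda$.
\end{lem}
\begin{proof}
We may discard the terms of norm less than $|w|$, and so assume that $w$ is a polynomial, of degree $N$ say. Lagrange interpolation gives $|w|\le\max|w(c_i)|$ for any $N+1$ distinct elements $c_i$ of $\Lambda$.
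\end{proof}

\begin{lem}\label{Triangular}
Let $J$ be a well-founded partially ordered set. Let $Y$ be a complex which, as a graded group, is a product of complexes $(Y_j,\dd_j)$, $j\in J$. Suppose that $(\dd y)_j-\dd_jy_j$ depends only on the $y_{j'}$ with $j'<j$. If $H^i(Y_j)=0$ for all $j$, then $H^i(Y)=0$.
\end{lem}
\begin{proof}
Given an $i$-cocycle $y$, we solve $\dd w=y$ by recursion on $j$. Suppose that the $w_{j'}$ with $j'<j$ have been chosen so that $y-\dd w$ vanishes below $j$. Its $j$th component is then a $\dd_j$-cocycle, and we choose $w_j$ to cancel it.
\end{proof}

We call such a $Y$ a \emph{triangular product} of the $Y_j$.

\begin{lem}\label{Null}
Let $M$ be a Banach $R$-module.
\be
\item If $F_1\cdots F_p$ lies in the radical of the ideal $(G_1,\dots,G_s)$ of $R$, then $\Gamma_{G_1}\cdots\Gamma_{G_s}L_{F_1}\cdots L_{F_p}M$ is contractible.
\item If $F$ divides $H$, then $L_HM\to L_FL_HM$ is a homotopy equivalence.
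\item $L_{F_1}\cdots L_{F_p}M$ is homotopy equivalent to $L_{F_1\cdots F_p}M$.
\ee
\end{lem}
\begin{proof}
Write $(F_1\cdots F_p)^N=\sum a_jG_j$. Up to shift, the complex in (a) is the Koszul complex of the commuting operators $1-t_iF_i$ and $z_j-G_j$ on $M\{t_1,\dots,t_p,u_1,\dots,u_s\}$, where $z_j$ is the shift in $u_j$. The ideal which they generate acts null-homotopically. It contains $1-\nu$, where $\nu=(t_1\cdots t_p)^N\sum a_jz_j$. For the norm with radius $\varrho$ in the $t_i$ and $\varrho'$ in the $u_j$, we have $\|\nu\|\le\varrho^{pN}\max\|a_j\|/\varrho'$. This is less than $1$ for a cofinal set of pairs $(\varrho,\varrho')$. So $1-\nu$ is invertible, which proves (a).

Part (b) follows because $\Gamma_FL_HM$ is contractible. By (a) and (b), both complexes in (c) are homotopy equivalent to $L_{F_1\cdots F_p}L_{F_1}\cdots L_{F_p}M$.
\end{proof}

The last lemma is where the hypothesis on $|k|$ enters. For a Banach space $E$, let $\ell^\infty(E)$ be the space of bounded sequences in $E$, and put
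\[\Phi_0(E)=\ell^\infty(E)[[t]]\big/\ell^\infty(E)\{t\}.\]

\begin{lem}\label{Depth}
Let $m\le d$, and let $\Lambda_1,\dots,\Lambda_m$ be disjoint subsets of an independent set, with $|\Lambda_i|=\aleph_i$. For a complex $Y$ of abstract $K[x_1,\dots,x_d]$-modules, put
\[B_iY=\Fib\Big(Y\to\prod_{c\in\Lambda_i}\Cone(x_i-c:Y\to Y)\Big).\]
Then $B_m\cdots B_1\Phi_0(K\langle x_1,\dots,x_d\rangle)\ge m$.
\end{lem}
\begin{proof}
Let $K_0\subset K$ be the closure of the prime field $\mathbb{F}$ if this is non-trivially valued, and the closure of $\mathbb{F}(\pi)$ otherwise. It is discretely valued, and its residue field is prime. Let $K_i$ be the closure of $K_{i-1}(\Lambda_i)$. By independence, $K_{i-1}(\Lambda_i)$ carries the Gauss norm. So $K_i$ is discretely valued, and it has a dense subset of size at most $\aleph_i$.

Define additive functors $\Phi_i$ on $K_i$-Banach spaces recursively by
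\begin{equation}\label{Phi}
\Phi_i(E)=\coker\Big(\Phi_{i-1}(E\langle x\rangle)\to\prod_{c\in\Lambda_i}\Phi_{i-1}(E)\Big),
\end{equation}
where the map is induced by the evaluations at $c$. By induction on $i$, each element of $\Phi_i(E)$ comes from $\Phi_i(W)$ for some closed $K_i$-subspace $W\subset E$ which has a dense subset of size at most $\aleph_i$.

We claim that the map in \eqref{Phi} is injective. An element of its kernel comes from some $\phi\in\Phi_{i-1}(W)$, where $W\subset E\langle x\rangle$ is a closed $K_{i-1}$-subspace with a dense subset of size at most $\aleph_{i-1}$. By Lemma \ref{Generic}, there is $c\in\Lambda_i$ such that evaluation at $c$ preserves norms on that subset, and hence on $W$. By (F2), this evaluation $W\to E$ has a bounded $K_{i-1}$-linear left inverse. So $\Phi_{i-1}(W)\to\Phi_{i-1}(E)$ is injective, and $\phi=0$.

Put $E_i=K\langle x_{i+1},\dots,x_d\rangle$. For $c\in\Lambda_i$, the sequence
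\[0\to E_{i-1}\xrightarrow{x_i-c}E_{i-1}\to E_i\to0\]
splits, so it stays exact under $\Phi_{i-1}$. Together with the claim, this shows that $B_i\Phi_{i-1}(E_{i-1})$ is quasi-isomorphic to $\Phi_i(E_i)[-1]$, compatibly with the action of $x_{i+1},\dots,x_d$. Since the $B_i$ preserve quasi-isomorphisms, the complex in the statement is quasi-isomorphic to $\Phi_m(E_m)[-m]$.
\end{proof}

\subsection{Vanishing}
\textbf{In this subsection $X$ is a smooth affinoid with \'etale coordinates, $d\ge m$ and $|k|\ge\aleph_m$.} Fix a tuple adapted to $(X,X)$ and sets $\Lambda_1,\dots,\Lambda_m$ as in Lemma \ref{Depth}. Put $A=\cO(X)$ and $R=A\otimes_KA$. Then $C=C(X,\cO)$ is a complex of topological $R$-modules.

Our aim is to prove that $L_\Delta C\ge m$. We will construct a functor $T$ which does not change the cohomology of $L_\Delta C$, but which moves each $L_\Delta M(U,V)$ into degrees at least $m$.

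Call a complex $Y$ of topological $R$-modules \emph{stably acyclic} if $Y\{u_1,\dots,u_q\}$ is acyclic for all $q\ge0$. This property is preserved by products, by cones, and by the functors $\Gamma_F$ and $L_F$.

\begin{lem}\label{Fibre}
Let $g,h\in A$ and $c\in K$, and put $F=h\otimes g-g\otimes h$. Then $L_F\Cone((g-ch)\otimes1:C\to C)$ is stably acyclic.
\end{lem}
\begin{proof}
Put $f=g-ch$, so that $F=h\otimes f-f\otimes h$, and let $\N$ be the complex $\cO\xrightarrow{f}\cO$ in degrees $-1,0$. We must show that $L_FC(X,\N)\{u_1,\dots,u_q\}$ is acyclic. Let a subscript $e$ denote the result of applying $-\widehat\otimes_KK\langle\pi^et,\pi^eu_1,\dots,\pi^eu_q\rangle$ to every Banach factor of a cochain complex. By (F3), it suffices to show that $1-tF$ is a quasi-isomorphism of $C(X,\N)_e$ for each $e$.

Choose $e'$ with $|h|_X|\pi|^{e'-e}<1$, and let $X'=\{|f|\le|\pi|^{e'}\}$. Write $U'=U\cap X'$ and $\N'(U)=\N(U')$. The map $\cO(U)\to\cO(U')$ is flat and is an isomorphism modulo $f$. Hence $\N(U)\to\N'(U)$ is a quasi-isomorphism, and by (F1) its cone is split exact over $K$. So $C^p(X,\N)_e\to C^p(X,\N')_e$ is a quasi-isomorphism for each $p$, and we may replace $\N$ by $\N'$.

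On $C(X,\N')_e$, the prism operator
\[(H\omega)(U_0,\dots,U_p)=\sum_{i=0}^p(-1)^i\omega(U_0,\dots,U_i,U_i',\dots,U_p')\]
is a homotopy between the identity and the map sending $\omega$ to the cochain $(U_0,\dots,U_p)\mapsto\omega(U_0',\dots,U_p')$. The latter map factors through $C(X',\N)_e$, and all these maps commute with $tF$. So the cohomology of $C(X,\N')_e$ is a retract of that of $C(X',\N)_e$, compatibly with $tF$. On every factor of $C(X',\N)_e$ we have $\|tF\|<1$, so $1-tF$ is invertible there.
\end{proof}

For a triple $\lambda=(g,h,i)$ with $g,h\in A$ and $1\le i\le m$, put $F_\lambda=h\otimes g-g\otimes h$ and
\[Q_\lambda Y=\prod_{c\in\Lambda_i}\Cone((g-ch)\otimes1:Y\to Y),\qquad T_\lambda Y=\Fib(Y\to Q_\lambda L_{F_\lambda}Y).\]
As a graded module, $T_\lambda Y=Y\oplus N_\lambda Y$ with $N_\lambda=Q_\lambda L_{F_\lambda}[-1]$. These functors commute with each other and with all $\Gamma_F$ and $L_F$; we fix the signs by totally ordering the triples. For a finite set $S$ of triples, let $T_S$ and $N_S$ be the composites of the $T_\lambda$ and of the $N_\lambda$ over $\lambda\in S$. Using the projections $T_\lambda Y\to Y$, define
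\[TY=\varprojlim_ST_SY.\]
This is a triangular product of the $N_IY$ over all finite sets $I$ of triples, ordered by inclusion. For a fixed finite set $S$, it is also a triangular product of the $N_IT_SY$ over the finite sets $I$ disjoint from $S$.

\begin{prop}\label{Termwise}
If $V\subset U$ are rational subdomains of $X$, then $TL_\Delta M(U,V)\ge m$.
\end{prop}
\begin{proof}
We may assume that $V\neq\emptyset$. Put $M=M(U,V)$. Let $\Omega\subset A^{2d}$ be the set of tuples $(g_i,h_i)_{i\le d}$ such that the $h_i$ are invertible on $V$ and $(g_i/h_i)_{i\le d}$ is a Noether system on $V$. Because $V$ is rational, fractions $g/h$ with $h$ invertible on $V$ are dense in $\cO(V)$. So $\Omega$ is non-empty and open, by (F4). To a tuple we attach the element
\[G=\prod_{i=1}^m(h_i\otimes g_i-g_i\otimes h_i).\]

Let $y$ be a point of $V\times U$ at which some $\delta_l$ is non-zero. Then $G(y)$ is a polynomial function of the tuple. It is non-zero when all $g_i=x_l$ and all $h_i=1$, so it cannot vanish on the open set $\Omega$. By the Nullstellensatz for $\cO(V\times U)$, there are finitely many tuples in $\Omega$, with attached elements $G_1,\dots,G_s$, such that
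\begin{equation}\label{radical}
\delta_1,\dots,\delta_r\in\sqrt{(G_1,\dots,G_s)}\subset\cO(V\times U).
\end{equation}
Let $S$ be the set of triples $(g_i,h_i,i)$, $i\le m$, arising from these tuples. Fix a finite set $I$ disjoint from $S$, and call a complex $Y$ \emph{good} if $N_IT_SY\ge m$. Good complexes are stable under homotopy equivalences, extensions and fibres. By Lemma \ref{Triangular}, it suffices to show that $L_\Delta M$ is good.

\emph{Step 1: $L_HM$ is good whenever $H\in R$ is divisible by some $G_j$.} Let $(g_i,h_i)_{i\le d}$ be the tuple giving $G_j$, and put $\lambda_i=(g_i,h_i,i)$. The complex $N_IT_SL_HM$ is an iterated extension of finitely many complexes $N_{I'}T_{\lambda_1}\cdots T_{\lambda_m}L_HM$. Each $Q_\lambda[-1]$ preserves the condition $\ge m$. By Lemma \ref{Null}(c), the functors $L_{F_\lambda}$ with $\lambda\in I'$ can be absorbed into $L_H$ by replacing $H$ with a multiple. So it is enough to prove that $T_{\lambda_1}\cdots T_{\lambda_m}L_HM\ge m$.

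Regard $\cO(V)$ as a module over $\cO(\DD^d)$ through the Noether system $(g_i/h_i)$. Each $F_{\lambda_i}$ divides $H$, and each $h_i\otimes1$ acts invertibly on $M$. By Lemma \ref{Null}(b), we may therefore replace $T_{\lambda_i}$ by the functor $B_i$ of Lemma \ref{Depth}. Since $1-tH$ is bijective on $M[[t]]$, the complex $L_HM$ is quasi-isomorphic, as a complex of abstract modules, to the fibre of $1-tH$ on $\overline M=M[[t]]/M\{t\}$. By (F1), $M\cong\ell^\infty(\cO(V))$ as a Banach $\cO(V)$-module. By (F4), $\overline M$ is then a direct summand of a finite power of $\Phi_0(\cO(\DD^d))$, as a module over $\cO(\DD^d)$. Lemma \ref{Depth} gives $B_m\cdots B_1\overline M\ge m$, and hence $B_m\cdots B_1L_HM\ge m$.

\emph{Step 2: $L_\Delta M$ is good.} Recall that $\Gamma_HY$ is homotopy equivalent to $\Fib(Y\to L_HY)$. By Step 1 and Lemma \ref{Null}(c), any composite of functors $\Gamma_H$ and $L_H$ which includes some $L_{G_j}$ sends $M$ to a good complex.

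For any $Y$ and $H_1,\dots,H_q$, the cone of $\Gamma_{H_1}\cdots\Gamma_{H_q}Y\to Y$ is an iterated extension of the complexes $\Gamma_{H_1}\cdots\Gamma_{H_{j-1}}L_{H_j}Y$. Apply this first to $G_1,\dots,G_s$ and $Y_l=\Gamma_{\delta_1}\cdots\Gamma_{\delta_{l-1}}L_{\delta_l}M$. The complex $\Gamma_{G_1}\cdots\Gamma_{G_s}Y_l$ is contractible, by \eqref{radical} and Lemma \ref{Null}(a) for the ring $\cO(V\times U)$. So $Y_l$ is good. Now apply it to $\delta_1,\dots,\delta_r$ and $M$. This shows that $L_\Delta M$ is an iterated extension of the $Y_l$, so it is good.
\end{proof}

\begin{prop}\label{btoa}
In Theorem \ref{Main}, (b) implies (a).
\end{prop}
\begin{proof}
By Lemma \ref{Bar}, it suffices to show, for $X$ as in this subsection, that $H^0(C)=\wD(X)$ and $H^i(C)=0$ for $0<i<m$.

By Lemma \ref{Fibre}, $N_IL_\Delta C$ is acyclic for every non-empty $I$. So the projection $TL_\Delta C\to L_\Delta C$ has acyclic kernel, by Lemma \ref{Triangular}, and is a quasi-isomorphism. On the other hand, $TL_\Delta C$ is a triangular product over $p\ge0$ of the complexes
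\[\prod_{U_0\supset\dots\supset U_p}TL_\Delta M(U_0,U_p)[-p].\]
Proposition \ref{Termwise} and Lemma \ref{Triangular} now give $L_\Delta C\ge m$. Hence $H^i(\Gamma_\Delta C)\to H^i(C)$ is bijective for $i<m$.

By Proposition \ref{LocCoh}, $\Gamma_\Delta C$ is quasi-isomorphic to the complex with terms $\prod_{U_0\supset\dots\supset U_p}\wD(U_p)$. Inserting $X$ at the start of a chain contracts this complex onto $\wD(X)$.
\end{proof}

\subsection{Non-vanishing}
\textbf{From here until Proposition \ref{atob}, $X=\DD^d$ with coordinates $x_1,\dots,x_d$.} There are two obstructions to condition (a). The first comes from the residue along an annulus.

\begin{prop}\label{Residue}
If $k$ is uncountable, then $\Ext^i_X(\cO,\cO)\ne0$ for some $i$ with $1\le i\le d$.
\end{prop}
\begin{proof}
Let $Z\subset X$ be the disc $x_2=\dots=x_d=0$, and write $x=x_1$. By the Koszul resolution of $\cO_Z$, it suffices to show that $\Ext^1_X(\cO,\cO_Z)\ne0$.

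Call a rational subdomain $U$ \emph{marked} if $U\cap Z$ contains an annulus $\{\varrho\le|x|<1\}$. For such $U$, let $\Res:\cO(U)\to K$ be the bounded map which takes the coefficient of $x^{-1}$ on this annulus. Let $\chi$ be the characteristic function of $\{|x|<1\}$ on $Z$. On a thin enough annulus of the above form, each function defining $U$ has absolute value $a|x|^j$ for some constants $a,j$. So an unmarked $U$ is disjoint from such an annulus, and then $\chi$ is analytic on $U\cap Z$.

Define maps $b(U)$ from $\cO(U)$ to functions on $U\cap Z$ by $b(U)(f)=\Res(f)\chi$ if $U$ is marked, and $b(U)=0$ otherwise. For $V\subset U$, the difference $b(V)-b(U)$ vanishes on $V\cap Z$ unless $U$ is marked and $V$ is not. In that case it is bounded with analytic values. So $\dd b$ is a cocycle in $C^1(X,\cO_Z)$.

Suppose that $\dd b=\dd b'$ with $b'\in C^0(X,\cO_Z)$. Then $\psi=b-b'$ commutes with restriction. Since $b(X)=0$, the functions $a_j=(\delta(x)^j\psi(X))(1)$ lie in $K\langle x\rangle$. For $c\in K^\circ$ and $e\ge1$, the domain $U=\{|x-c|\le|\pi|^e\}$ is unmarked, so $|a_j(c)|\le\|b'(U)\|\,|\pi|^{ej}$ as in \eqref{small}. By Lemma \ref{Generic}, we can choose $c$ with $|a_j(c)|=|a_j|$ for all $j$. Thus $(a_j)$ is rapidly decreasing. After adding the cocycle $f\mapsto\sum a_j(\partial_1^{[j]}f)|_Z$ to $b'$, we may assume that all $a_j$ vanish. Then $\psi$ kills $K[x]$.

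Let $W=\{|x|\ge|\pi|\}$. Near each $K$-point of $W\cap Z$, the function $1/x$ is a uniform limit of polynomials in $x$. So $\psi(W)(1/x)$ vanishes at these points, and $b'(W)(1/x)$ agrees with $\chi$ there. This analytic function on the closed annulus $W\cap Z$ has infinitely many zeros but takes the value $1$ at $\pi$, which is impossible.
\end{proof}

The second obstruction comes from the size of $k$. \textbf{Suppose that $\max(|k|,\aleph_0)=\aleph_n$ with $0\le n\le d$.} If $n\ge1$, choose disjoint subsets $\Lambda_1,\dots,\Lambda_d,\Theta$ of an independent set, with
\[|\Lambda_i|=\aleph_{\min(i,n)},\qquad|\Theta|=\aleph_n.\]
Let $\Sigma\subset K^\circ[x_1,\dots,x_d]$ consist of one lift of each non-zero element of $k[x_1,\dots,x_d]$. If $n\ge1$, we arrange that $x_i-c\in\Sigma$ for $c\in\Lambda_i$. Note that $|\Sigma|=\aleph_n$.

For a finite subset $s\subset\Sigma$, let $J_s$ be the group of sequences $\xi=(\xi_j)_{j\ge0}$ in $K^\circ[x_1,\dots,x_d]$ such that $\prod_{P\in s}P^{j^2}$ divides $\xi_j$ in this ring for all large $j$. For $\xi\in J_\emptyset$ and $\psi\in M(U,V)$ we put
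\[\Op(\xi)=\sum_{j\ge0}\pi^j\xi_j\,\partial^{[(j,\dots,j)]},\qquad\sigma_j(\psi)=\pi^{-j}\big((\delta_1\cdots\delta_d)^j\psi\big)(1).\]
Whenever $\Op(\xi)$ converges in $M(U,V)$, we have $\sigma_j(\Op(\xi))=\xi_j$.

\begin{lem}\label{Converge}
For every rational subdomain $U$ there is a finite set $s_U\subset\Sigma$ such that $\Op(\xi)$ converges in $\End\cO(U)$ for all $\xi\in J_{s_U}$. If $U=\{|x_i-c_i|\le|\pi|^2\text{ for }i\in I\}$, with $I\subset\{1,\dots,n\}$ and $c_i\in\Lambda_i$, we may and do take $s_U=\{x_i-c_i:i\in I\}$.
\end{lem}
\begin{proof}
On any affinoid subdomain, the norms $\|\partial^{[\alpha]}\|$ grow at most exponentially. So for $\xi\in J_{\{P\}}$, the series $\Op(\xi)$ converges on any affinoid subdomain where $P$ has supremum norm less than $1$. On $X$ it converges for all $\xi$, since $\|\partial^{[\alpha]}\|\le1$ there. This proves the second assertion.

In general, write $U=\{|f_i|\le|f_0|\text{ for all }i\}$ with $\max_i|f_i|_X=1$. Choose $l$ with $|f_l|_X=1$, and let $P\in\Sigma$ have the same reduction as $f_l$. Choose $\gamma<\beta<1$ in $\sqrt{|K^\times|}$ with $|\pi|<\gamma^d$ and $|f_l-P|_X<\beta$. Cover $U$ by
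\[U'=U\cap\{|P|\ge\beta\}\quad\text{and}\quad U''=U\cap\{|P|\le\beta\}.\]
For $\xi\in J_{\{P\}}$, we have seen that $\Op(\xi)$ converges on $U''$. On $U'$ we have $|f_0|\ge|f_l|=|P|\ge\beta$. Translation by a vector of norm at most $\gamma$ changes $P$ and each $f_i$ by at most $\gamma$, so it preserves $U'$. Hence $\|\partial^{[\alpha]}\|\le\gamma^{-|\alpha|}$ on $U'$, and the $j$th term of $\Op(\xi)$ has norm at most $(|\pi|/\gamma^d)^j$ there. As $|f|_U=\max(|f|_{U'},|f|_{U''})$, we can take $s_U=\{P\}$.
\end{proof}

For $d=1$ and $K$ of characteristic zero, the following is proved in \cite[\S4]{AB}.

\begin{cor}\label{Countable}
If $k$ is countable, then $\wD(\DD^d)\ne\E(\DD^d)$.
\end{cor}
\begin{proof}
Write $\Sigma=\{P_1,P_2,\dots\}$ and put $\xi_j=(P_1\cdots P_j)^{j^2}$. Then $\xi$ lies in every $J_s$, so $\Op(\xi)\in\E(X)$. It is not in $\wD(X)$, because $|\sigma_j(\Op(\xi))|_X=1$ for all $j$.
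\end{proof}

Now let $n\ge1$. We replace this element of $\varprojlim J_s$ by a class in $\varprojlim^nJ_s$. For $\Sigma'\subset\Sigma$, a \emph{$p$-cochain on $\Sigma'$} assigns an element $\zeta(s_0,\dots,s_p)\in J_{s_0}$ to each chain $s_0\subset\dots\subset s_p$ of finite subsets of $\Sigma'$, and vanishes on chains with a repetition. With the usual differential, these cochains compute the derived limits of the system $(J_s)_{s\subset\Sigma'}$.

\begin{lem}\label{Goblot}
If $|\Sigma'|\le\aleph_l$ and $p>l$, then every $p$-cocycle on $\Sigma'$ is a coboundary.
\end{lem}
\begin{proof}
We follow the argument of \cite{Gob}. Let $l=0$. Derived limits may be computed on a cofinal sequence $s_0\subset s_1\subset\cdots$ \cite{Mit}, so only $p=1$ is in question. Let $\xi^{(i)}\in J_{s_i}$ be given. Replace finitely many entries of $\xi^{(i)}$ by zero, to get a sequence $\bar\xi^{(i)}$ whose first $i$ entries vanish and which satisfies the divisibility condition for all $j$. Then $\eta^{(i)}=\sum_{h\ge0}\bar\xi^{(h)}-\sum_{h<i}\xi^{(h)}$ lies in $J_{s_i}$, and $\eta^{(i)}-\eta^{(i+1)}=\xi^{(i)}$. So $\varprojlim^1=0$.

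For $l\ge1$, write $\Sigma'$ as the union of a continuous increasing chain $(\Sigma_\alpha)_{\alpha<\omega_l}$ of sets of size at most $\aleph_{l-1}$. We construct compatible primitives $b_\alpha$ on $\Sigma_\alpha$ of the given cocycle, taking unions at limit ordinals. By induction on $l$, there are primitives $b_0$ on $\Sigma_0$ and $b$ on $\Sigma_{\alpha+1}$, and $b-b_\alpha=\dd a$ on $\Sigma_\alpha$ for some $a$. Extend $a$ by zero, and put $b_{\alpha+1}=b-\dd a$.
\end{proof}

Put $\Lambda=\Lambda_1\times\dots\times\Lambda_d$. For $c\in\Lambda$ and a set $I$ of indices, let $s_I(c)=\{x_i-c_i:i\in I\}$. If $\tau$ is a permutation of $\{1,\dots,l\}$, write $\tau[i]=\{\tau(1),\dots,\tau(i)\}$. For an $l$-cochain $\zeta$ on a set containing $x_1-c_1,\dots,x_l-c_l$, define
\[\langle\zeta,c\rangle=\sum_\tau\sgn(\tau)\,\zeta\big(\emptyset,s_{\tau[1]}(c),\dots,s_{\tau[l]}(c)\big)\Big|_{x=c}\in(K^\circ)^{\mathbb{N}}.\]
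Thus we evaluate $\zeta$ on a triangulated $l$-cube, and then evaluate the resulting polynomials at $c$.

A subset of $\Lambda$ is \emph{$0$-large} if it is a single point. It is \emph{$l$-large} if it is a disjoint union of $\aleph_l$ many $(l-1)$-large sets, on each of which the $l$th coordinate is constant. An \emph{$e$-plane} is a subspace $H=\{x_i=a_i\text{ for }e<i\le d\}$ of $X$ with $a_i\in\Lambda_i$. It is \emph{generic} for $\Sigma'$ if $|P|_H=1$ for all $P\in\Sigma'$.

\begin{lem}\label{Prescribe}
Let $0\le l\le n$. Suppose that $\Sigma'\subset\Sigma$ has size at most $\aleph_l$ and contains $x_i-c$ for all $i\le l$ and $c\in\Lambda_i$. Let $H$ be an $e$-plane generic for $\Sigma'$, where $e\ge l$, and $e=0$ if $l=0$. Then there is an $l$-large set $\cL\subset H$ such that every function $\cL\to(K^\circ)^{\mathbb{N}}$ has the form $c\mapsto\langle\zeta,c\rangle$ for some $l$-cocycle $\zeta$ on $\Sigma'$.
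\end{lem}
\begin{proof}
If $l=0$, then $H$ is a point $c$ at which every $P\in\Sigma'$ takes a unit value. Exhaust $\Sigma'$ by an increasing sequence of finite sets $s_j$. The sequences $(u_j\prod_{P\in s_j}P^{j^2})_j$ with $u_j\in K^\circ$ define $0$-cocycles, and they take every possible value at $c$.

Let $l\ge1$, and write $\Sigma'=\{P_\alpha:\alpha<\omega_l\}$. We define a continuous increasing chain of sets $\Sigma_\alpha$ of size at most $\aleph_{l-1}$, starting with $\Sigma_0=\{x_i-c:i<l,\ c\in\Lambda_i\}$. Suppose that $\Sigma_\alpha$ is given. Since $|\Lambda_i|>\aleph_{l-1}$ for $i\ge l$, Lemma \ref{Generic} lets us choose values $a_e,\dots,a_l$ in turn which cut out an $(l-1)$-plane $H_\alpha\subset H$ generic for $\Sigma_\alpha$. The polynomial $x_l-a_l$ vanishes on $H_\alpha$, so it is not in $\Sigma_\alpha$. Put $\Sigma_{\alpha+1}=\Sigma_\alpha\cup\{P_\alpha,x_l-a_l\}$. Let $\cL_\alpha\subset H_\alpha$ be the $(l-1)$-large set given by the induction hypothesis for $\Sigma_\alpha$. Different $\alpha$ give different values $a_l$, so $\cL=\bigcup_\alpha\cL_\alpha$ is $l$-large.

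Given a function on $\cL$, we construct $\zeta$ on $\Sigma_\alpha$ by recursion on $\alpha$, starting with zero and taking unions at limits. By Lemma \ref{Goblot}, the cocycle on $\Sigma_\alpha$ is a coboundary, so it extends to a cocycle on $\Sigma_{\alpha+1}$. Let $\eta$ be any $(l-1)$-cocycle on $\Sigma_\alpha$, extended by zero to a cochain on $\Sigma_{\alpha+1}$. Then $\dd\eta$ vanishes on $\Sigma_\alpha$. For $c\in\cL_\alpha$, the only faces occurring in $\langle\dd\eta,c\rangle$ which avoid $x_l-c_l$ are the last faces of the chains with $\tau(l)=l$. Hence
\[\langle\dd\eta,c\rangle=(-1)^l\langle\eta,c\rangle.\]
By the choice of $\cL_\alpha$, adding a suitable $\dd\eta$ to the extension gives it the required values on $\cL_\alpha$.
\end{proof}

\begin{lem}\label{Free}
Let $\cL$ be $n$-large and let $u:\cL\to\Theta$ be injective. For $c\in\cL$ and $1\le i\le n$, let $D_i(c)\subset K$ be a countable set which depends only on the $c_h$ with $h\le n$ and $h\ne i$. Then for some $c\in\cL$, the element $u(c)$ is not in the closure of the subfield generated by $\Lambda_1,\dots,\Lambda_d,D_1(c),\dots,D_n(c)$.
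\end{lem}
\begin{proof}
By descending induction on $l$, we find an $l$-large set $\cL^l\subset\cL$ and a subfield $K^l\subset K$ with three properties. The coordinates $c_{l+1},\dots,c_n$ are constant on $\cL^l$. The field $K^l$ contains all the $\Lambda_i$, and contains $D_i(c)$ for $i>l$ and $c\in\cL^l$. The residues of the $u(c)$, $c\in\cL^l$, are algebraically independent over the residue field of $K^l$. The case $l=0$ proves the lemma.

We start with $\cL^n=\cL$ and the field $K^n$ generated by the $\Lambda_i$. On $\cL^l$, the set $D_l(c)$ depends only on $(c_1,\dots,c_{l-1})$. So the union of these sets has size at most $\aleph_{l-1}$, and we adjoin it to $K^l$ to obtain $K^{l-1}$. The residue extension has transcendence degree at most $\aleph_{l-1}$. Therefore, after removing at most $\aleph_{l-1}$ points from $\cL^l$, the residues of the remaining $u(c)$ are algebraically independent over the residue field of $K^{l-1}$. Take for $\cL^{l-1}$ one of the $\aleph_l$ pieces of $\cL^l$ from which nothing was removed.
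\end{proof}

\begin{prop}\label{Aleph}
If $|k|=\aleph_n$ with $1\le n\le d$, then $\Ext^n_X(\cO,\cO)\ne0$.
\end{prop}
\begin{proof}
Apply Lemma \ref{Prescribe} with $l=n$, $\Sigma'=\Sigma$ and $H=X$ to get $\cL$. Choose an injection $u:\cL\to\Theta$, and an $n$-cocycle $\zeta$ on $\Sigma$ such that $\langle\zeta,c\rangle$ is the constant sequence $u(c)$ for each $c\in\cL$. For arbitrary finite subsets $s_0,\dots,s_n$ of $\Sigma$, put
\[\hat\zeta(s_0,\dots,s_n)=\sum_\tau\sgn(\tau)\,\zeta\big(s_{\tau(0)},\ s_{\tau(0)}\cup s_{\tau(1)},\ \dots,\ s_{\tau(0)}\cup\dots\cup s_{\tau(n)}\big),\]
where $\tau$ runs over the permutations of $\{0,\dots,n\}$. This is barycentric subdivision, which commutes with the differential, so $\dd\hat\zeta=0$. On an increasing chain $\hat\zeta=\zeta$, because every term with $\tau\ne1$ has a repetition. Define
\[\omega(U_0,\dots,U_n)=\Op\big(\hat\zeta(s_{U_0},\dots,s_{U_n})\big).\]
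By Lemma \ref{Converge}, the term indexed by $\tau$ converges in $\End\cO(U_{\tau(0)})$, and hence in $M(U_0,U_n)$. So $\omega$ is an $n$-cocycle in $C(X,\cO)$.

Suppose that $\omega=\dd b$. For $c\in\cL$ and $I\subset\{1,\dots,n\}$, let $X_I=\{|x_i-c_i|\le|\pi|^2\text{ for }i\in I\}$. Since $s_{X_I}=s_I(c)$, we have for every $j$
\[u(c)=\sum_\tau\sgn(\tau)\,\sigma_j\big((\dd b)(X,X_{\tau[1]},\dots,X_{\tau[n]})\big)(c),\]
where now $\tau$ runs over the permutations of $\{1,\dots,n\}$. Expand $\dd b$. The terms which omit an inner member of the chain cancel in pairs. A term which omits $X$ involves a map defined on $\cO(X_{\{i\}})$, where $i=\tau(1)$. By \eqref{small}, $\delta_i$ acts on such maps with norm at most $|\pi|^2$, and the other $\delta_h$ act with norm at most $1$. So this term is $O(|\pi|^j)$. It follows that
\[u(c)=(-1)^n\lim_{j\to\infty}\sum_\tau\sgn(\tau)\,\sigma_j\big(b(X,X_{\tau[1]},\dots,X_{\tau[n-1]})\big)(c).\]

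If $\tau(n)=i$, the function $\sigma_j(b(\cdots))$ in this sum is analytic on the polydisc $X_{\tau[n-1]}$, and it is determined by $j$, $\tau$ and the $c_h$ with $h\le n$, $h\ne i$. It is a uniform limit of a sequence of polynomials over $K$. Fix such a sequence for each function, and let $D_i(c)$ be the countable set of all their coefficients, for all $j$ and all $\tau$ with $\tau(n)=i$. The last formula holds for every $c\in\cL$, and so contradicts Lemma \ref{Free}.
\end{proof}

\begin{prop}\label{atob}
In Theorem \ref{Main}, (a) implies (b).
\end{prop}
\begin{proof}
Let $X$ be as in the theorem, and assume (a). Being smooth and non-empty, $X$ has a point whose residue field $L$ is separable over $K$, and this point has a neighbourhood $U\cong\DD^d_L$. We have $\E(U)=\wD(U)$. Since $H^i(U,\wD)=0$ for $i>0$, the local-to-global spectral sequence gives $\Ext^i_U(\cO,\cO)=0$ for $0<i<m$.

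The $L$-linear cochains form a direct summand of $C(U,\cO)$, cut out by an idempotent of $L\otimes_KL$. So both conclusions also hold with $L$ as the ground field. Its residue field is finite over $k$, and so satisfies (b) exactly when $k$ does. We may thus assume that $L=K$.

By Corollary \ref{Countable}, $k$ is uncountable. Proposition \ref{Residue} then gives $d\ge m$. If $|k|<\aleph_m$, then $|k|=\aleph_n$ with $1\le n<m\le d$, which contradicts Proposition \ref{Aleph}.
\end{proof}

\section{Proof of Theorem \ref{Shilov}}\label{ShilovSec}
When $k$ is countable, Lemma \ref{Generic} no longer supplies a point at which countably many functions attain their norms. We use instead a version of Hartogs' lemma, which like the classical one is proved by averaging logarithms.

\begin{lem}\label{Hartogs}
Let $K'$ be a complete valued extension of $K$, and let $(h_j)$ be a bounded sequence in $K'\langle x\rangle$. If $(h_j(c))$ is rapidly decreasing for every $c\in K^\circ$, then $(h_j)$ is rapidly decreasing in $K'\langle x/\pi\rangle$.
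\end{lem}
\begin{proof}
Normalise the additive valuation $v$ by $v(\pi)=1$. Let $\mu$ be the distribution of $\sum_{i\ge1}\epsilon_i\pi^i$, where the $\epsilon_i\in\{0,1\}$ are independent and uniform. Let $a$ be algebraic over $K'$ with $v(a)\ge1$. The condition $v(c-a)>i$ determines $\epsilon_1,\dots,\epsilon_i$, so
\[\int(v(c-a)-1)\,d\mu(c)\le\sum_{i\ge1}2^{-i}=1.\]

Let $h\in K'\langle x\rangle$ be non-zero of norm at most $1$, and write its norm in $K'\langle x/\pi\rangle$ as $|\pi|^{w(h)}$. Let $a_1,\dots,a_N$ be its zeros in the disc $|x|\le|\pi|$, with multiplicity. The norm on this disc is attained by the term of degree $N$, so $N\le w(h)$. Weierstrass preparation gives $v(h(c))=w(h)+\sum_l(v(c-a_l)-1)$ on the disc. Hence $\int v(h)\,d\mu\le2w(h)$.

We may assume that $|h_j|\le1$ for all $j$. The non-negative functions $v(h_j)/j$ tend to infinity pointwise. By Fatou's lemma so do their integrals, and therefore $w(h_j)/j\to\infty$.
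\end{proof}

\begin{proof}[Proof of Theorem \ref{Shilov}]
(a) Put $A=\cO(X)$, assume that $V\ne\emptyset$, and choose a finite morphism $X\to\DD^d$. The Shilov boundary consists of the points which reduce to generic points of the reduction of $X$ \cite[Proposition 2.4.4]{Ber}. So the reduction of a Berkovich point $y$ of $V$ maps to a non-generic point of $\mathbb{A}^d_k$. In other words, $|P(y)|<1$ for some polynomial $P$ of Gauss norm $1$. By compactness, after taking a product and a power, we find one such $P$ with $|P|_V\le|\pi|$. Its reduction is not constant. After an automorphism of $\DD^d$ it is monic in the first variable up to a unit, so $P$ is the first member of a Noether system on $X$.

Let $\Omega$ be the set of $f\in A$ which satisfy $|f|_V\le|\pi|$ and are the first member of a Noether system on $X$. We have shown that $\Omega$ is non-empty, and it is open by (F4). So $\Omega$ spans $A$.

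Let $\psi\in M(X,V)$ be induced by $\varphi$, and let $f\in\Omega$. We claim that $(\delta(f)^j\psi)_j$ is rapidly decreasing. It suffices to show that $h_j=(\delta(f)^j\varphi(X))(g_j)$ decreases rapidly in $\cO(V)$ for every bounded sequence $(g_j)$ in $A$. The sequence $(h_j)$ is bounded in $A$. For $c\in K^\circ$, \eqref{small} shows that $|h_j|=O(|\pi|^{ej})$ on $\{|f-c|\le|\pi|^e\}$ for every $e$. So $(h_j)$ decreases rapidly in $A/(f-c)$.

Make $A$ a finite projective $K\langle x_1,\dots,x_d\rangle$-module with $x_1$ acting as $f$, and let $\ell$ be a linear form on this module. Then $(\ell(h_j))$ is bounded, and it decreases rapidly after each substitution $x_1=c$. Apply Lemma \ref{Hartogs} with $K'$ the completed fraction field of $K\langle x_2,\dots,x_d\rangle$. It shows that $(\ell(h_j))$ decreases rapidly on $\{|x_1|\le|\pi|\}$. Letting $\ell$ run through a finite dual basis proves the claim.

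By the binomial theorem, the claim extends from $\Omega$ to its span $A$. Cover $V$ by finitely many affinoids $V'$ on each of which some elements of $A$ are \'etale coordinates. By Proposition \ref{LocCoh} for $(X,V')$, there is $D\in\wD(V')$ such that $\varphi|_{V'}-D$ kills the image of $A$. Every rigid point of $V'$ has a neighbourhood $W\subset V'$ which is a Weierstrass subdomain of $X$. The image of $A$ is dense in $\cO(W)$, so $\varphi(W)=D$. Analytic functions are determined by their germs at rigid points, so $\varphi|_{V'}=D$. Hence $\varphi|_V\in\wD(V)$.

(b) There is an admissible covering of $X$ by affinoids $V$, each relatively compact in an affinoid open $U$. The Berkovich points of $V$ reduce to closed points of the reduction of $U$, which has pure dimension $d\ge1$. So $V$ avoids the Shilov boundary of $U$. By (a), every $\varphi\in\E(X)$ is locally a section of the subsheaf $\wD$, and hence lies in $\wD(X)$.
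\end{proof}

\section{Conclusions and outlook}
Theorem \ref{Main} shows that no choice of ground field identifies $\wD$ with the derived endomorphisms of $\cO$ on the rigid site in positive dimension. A Riemann--Hilbert correspondence built on such an identification must therefore change the site or the coefficients, as in \cite{Wie}. In degree zero, Theorem \ref{Shilov} shows that for countable $k$ the difference between $\wD$ and $\E$ is caused only by the Shilov boundaries of affinoids.

We have located the first non-zero cohomology sheaf of the cone of $\wD\to R\mathcal{H}om(\cO,\cO)$, as a sheaf of vector spaces. We have not described this sheaf, nor determined which of the later ones vanish. Gruson's conjecture suggests asking whether it is the only one. We have also not considered the Ext sheaves as bornological objects, for which the failure of the derived comparison persists but the range of vanishing may be smaller.

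\end{document}
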